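\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\sfg}{\mathsf g}
\newcommand{\sfI}{\mathsf I}
\newcommand{\sfJ}{\mathsf J}
\newcommand{\Jex}{\mathsf J_{\mathrm{ex}}}
\newcommand{\sfM}{\mathsf M}
\newcommand{\im}{\imath}
\newcommand{\jm}{\jmath}
\newcommand{\ii}{\underline{\boldsymbol\imath}}
\newcommand{\ww}{\underline w}
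\newcommand{\ttb}{\mathtt b}
\newcommand{\one}{\mathbf 1}
\newcommand{\rd}{\mathscr D}
\newcommand{\de}{\mathfrak d}
\newcommand{\La}{\Lambda}
\newcommand{\Li}{\Lambda^\infty}
\newcommand{\tLa}{\widetilde\Lambda}
\newcommand{\hconv}{\mathbin{\nabla}}
\newcommand{\tens}{\otimes}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbA}{\mathbb A}
\newcommand{\cat}{\mathscr C}
\newcommand{\Cgz}{\mathscr C^0_\g}
\newcommand{\Cb}{\mathscr C^{\bbD}_\g(\ttb)}
\newcommand{\Pos}{\mathscr P}
\newcommand{\Refl}{\mathscr S}
\newcommand{\frakC}{\mathfrak C}
\newcommand{\tc}{\widetilde{\mathfrak c}}
\newcommand{\tB}{\widetilde B}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\tG}{\widetilde{\mathbf G}}
\newcommand{\TT}{\boldsymbol T}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\Kt}{\mathcal K_{\g;t}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Irr}{\operatorname{Irr}}
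\newcommand{\tr}{\mathsf T}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfn}{\mathbf n}
\newcommand{\bnum}{\begin{enumerate}[{\rm(i)}]}
\newcommand{\bna}{\begin{enumerate}[{\rm(a)}]}
\newcommand{\ee}{\end{enumerate}}
\newcommand{\step}[1]{\smallskip\noindent{\rm(#1)}\ }

\title[Monoidal categorification for positive braids]
{Monoidal categorification and\\ positive braids: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U_q'(\g)$ be a quantum affine algebra of any type, let $\bbD$ be a
strong duality datum in its Hernandez--Leclerc category, and let $\ttb$ be a
positive braid. For complete $\bbD$, Kashiwara, Kim, Oh and Park proved that
the associated category $\Cb$ is a monoidal categorification of a cluster
algebra, whose quantization is the subalgebra $\hA(\ttb)$ of the bosonic
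extension. We give a short direct proof of this theorem, in both its
classical and its quantum form. The proof follows the reflections of $\bbD$
one letter at a time. It uses no braid moves, no T-systems and no previously
known cluster structure. It also gives a closed formula for the exchange
matrices, and shows that $\bbD$ need not be complete.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $\Cgz$ be the \emph{Hernandez--Leclerc category} of a quantum affine
algebra $U_q'(\g)$. Hernandez and Leclerc found cluster algebra structures on
the Grothendieck rings of several subcategories of $\Cgz$, and proposed that
the cluster monomials should be classes of real simple modules
(\cite{HL10,HL16}). A category with this property is called a \emph{monoidal
categorification}. A principal tool for establishing it is the pair of
integer-valued invariants $\La$ and $\de$ extracted from $R$-matrices
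(\cite{KKKO18,KKOP20}).

The quantum Grothendieck ring of $\Cgz$ is a \emph{bosonic extension} $\hA$
of simply-laced finite type (\cite{HL15,FHOO}). The braid group acts on
$\hA$, and each positive braid $\ttb$ determines a subalgebra $\hA(\ttb)$
with a PBW basis and a global basis (\cite{OP24,KKOP24,KKOP24B}). On the side
of modules, the generators of $\hA$ correspond to a \emph{duality datum}
$\bbD$ and its iterated duals, and the braid symmetries correspond to the
\emph{reflections} of $\bbD$ (\cite{KKOP23P}). Kashiwara, Kim, Oh and Park
attached a subcategory $\Cb$ of $\Cgz$ to a complete duality datum $\bbD$ and
a positive braid $\ttb$, and proved that it is a monoidal categorification of
the (quantum) cluster algebra $\hA(\ttb)$
(\cite[Theorems 9.4, 9.7 and 9.12]{KKOP25}).

Their proof is a reduction to an earlier case. A word for $\ttb$ is extended
to a word for a power of the Garside element, which is joined to a locally
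reduced word by commutation and braid moves. The properties of the affine
determinantial modules, including the T-systems, are carried across each move.
The locally reduced case for a $\mathrm Q$-datum is the main theorem of
\cite{KKOP24A}, which rests on the cluster structure of \cite{HL16} and the
criterion of \cite{KKOP20}. Finally, $(q,t)$-characters are used to pass from
a $\mathrm Q$-datum to a general $\bbD$.

\smallskip
In this paper we treat all words and all $\bbD$ at once, without any of these
steps. Let $\bbD$ be a strong duality datum, complete or not, and let
$\ii=(\im_1,\dots,\im_r)$ be a word for $\ttb$. We prove the following.
\bnum
\item The affine determinantial modules of any admissible chain $\frakC$ of
$i$-boxes form a completely $\La$-admissible monoidal seed, and $\Cb$ is a
monoidal categorification of its cluster algebra (Theorem~\ref{thm:main}).
The exchange matrix consists of columns of $-P^{-1}A(P^{-1})^\tr$, where $P$
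is the incidence matrix of $\frakC$ and $A$ is a unitriangular matrix of
Cartan integers.
\item The integral form of $\hA(\ttb)$ is the corresponding quantum cluster
algebra. Its quantum cluster monomials lie in the normalized global basis
and specialize, for every $\bbD$, to the classes of the cluster monomial
modules. If $\g$ is untwisted and $\bbD$ comes from a $\mathrm Q$-datum, they
are the $(q,t)$-characters of these modules (Theorem~\ref{thm:quantum}).
\ee

The key ingredient is to compare a module with the \emph{whole} duality datum
$\{L_{\jm,k}\}_\jm$ obtained from $\bbD$ after $k$ reflections, and not only
with the affine cuspidal modules. For the affine determinantial module
$M_\im[a,k]$ of color $\im$, the comparison reads
\[
\de\bigl(L_{\jm,k},\,M_\im[a,k]\bigr)=\delta(\im=\jm).
\]
This formula passes from $k-1$ to $k$ in a few lines
(Lemma~\ref{lem:key}), and a similar one-step induction gives the PBW theorem
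(Proposition~\ref{prop:PBW}). Together they show that every chain gives a
\emph{maximal} commuting family. Since the Grothendieck ring is factorial, the
mutations of such a family exist and are unique
(Theorem~\ref{thm:criterion}). In particular, box moves are forced to be
mutations, and the T-systems come out as a corollary. For (i), the only
results quoted are the basic properties of $\La$ and $\de$ listed in
\S\ref{subsec:inv} and the fact that reflections preserve strong duality data.
The statement (ii) then follows from (i) and the standard theory of $\hA$ and
of $(q,t)$-characters.

\smallskip
Let us place these arguments among earlier work. The modules, the $i$-boxes
and the statements to be proved are due to Kashiwara, Kim, Oh and Park
(\cite{KKOP24A,KKOP25}), and the proof of Proposition~\ref{prop:PBW} adapts
the method of \cite[\S6]{KKOP23P}. Sakamoto has recently shown that maximal
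commuting families of real prime modules, and Laurent families in general, are
completely $\La$-admissible monoidal seeds, with exchange matrices constructed
from the invariant $\tLa$ (\cite{Sak26}). Theorem~\ref{thm:criterion} is a
statement of this kind, and we claim no priority for it. We prove the form we
need in full, so that no categorification criterion has to be quoted. The use
of prime elements goes back to \cite{GLS13,GY17}, and the use of commuting
families to obtain Laurent expansions to \cite{KKKO18,KK19}. Other
descriptions of the exchange matrices of chains are given in
\cite{Con24,KK24,CQW25}. Qin approached the theorem through triangular bases
(\cite{Qin24A,Qin24B}). Bi deduced the quantum cluster structure on
$\hA(\ttb)$ in every symmetrizable type from that of a larger quantum
unipotent coordinate ring, with a categorification by localized quiver Hecke
modules in symmetric type (\cite{Bi26}).

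\smallskip
Section~\ref{sec:prelim} lists the facts on $R$-matrices that we quote and
proves three lemmas. Section~\ref{sec:modules} studies the affine cuspidal and
determinantial modules of an arbitrary word. Section~\ref{sec:seeds} is
devoted to mutations of maximal commuting families. We prove (i) in
Section~\ref{sec:main} and (ii) in Section~\ref{sec:quantum}.

\section{Preliminaries}\label{sec:prelim}

In this section, we recall the invariants attached to $R$-matrices and draw a
few consequences. Details may be found in \cite{KKOP20,KKOP23P}.

\subsection{Convention}
\bnum
\item $\delta(\mathtt P)$ is $1$ if the statement $\mathtt P$ holds and $0$
otherwise. We write $[a,b]=\{k\in\Z\mid a\le k\le b\}$ and $[x]_+=\max(x,0)$.
The standard basis vectors are denoted by $e_k$.
\item We write $M^n$ for $M^{\tens n}$, and $M\hconv N$ for the head of
$M\tens N$.
\item A \emph{subcategory} $\cat$ is always full, contains the trivial module
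$\one$, and is closed under tensor products, subquotients and extensions. We
denote by $K(\cat)$ its Grothendieck ring and by $\Irr\cat$ its set of simple
modules up to isomorphism. If $\cat$ is generated by a set of simple modules,
each simple module of $\cat$ is a subquotient of a tensor product of them.
\ee

\subsection{Invariants of simple modules}\label{subsec:inv}
Let $U_q'(\g)$ be an untwisted or twisted quantum affine algebra. All modules
belong to its Hernandez--Leclerc category $\Cgz$. This category is rigid. We
write $\rd$ and $\rd^{-1}$ for the right and left duals, so that there is an
evaluation morphism $M\tens\rd M\to\one$. The functor $\rd^2$ multiplies
spectral parameters by an element which is not a root of unity. Hence, by the
classification by Drinfeld polynomials, $\one$ is the only simple module fixed
by $\rd^2$. The ring $K(\Cgz)$ is a polynomial ring over $\Z$
(\cite{FR99,Her10}); in particular it is a commutative domain with units
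$\pm1$.

A simple module $L$ is \emph{real} if $L\tens L$ is simple. The $R$-matrix of
two simple modules $M,N$ defines integers $\La(M,N)$ and $\Li(M,N)$. We set
\[
\de(M,N)=\tfrac12\bigl(\La(M,N)+\La(N,M)\bigr),\qquad
\tLa(M,N)=\tfrac12\bigl(\La(M,N)-\Li(M,N)\bigr),
\]
and we say that $M$ and $N$ \emph{commute} if $\de(M,N)=0$.

\begin{proposition}[{\cite[\S\S3--4]{KKOP20}, \cite[\S2]{KKOP23P}}]
\label{prop:inv}
Let $M,N,X$ be simple modules.
\bnum
\item We have $\de(M,N)=\de(\rd M,\rd N)\in\Z_{\ge0}$. If $M$ and $N$ commute,
then $M\tens N\simeq N\tens M$. If one of them is real, they commute if and
only if $M\tens N$ is simple.
\item We have
\begin{align*}
\Li(M,N)&=\textstyle\sum_{m\in\Z}(-1)^m\,\de(\rd^mM,N),\\
\tLa(M,N)&=\textstyle\sum_{m\ge1}(-1)^{m-1}\,\de(\rd^mM,N).
\end{align*}
In particular $\Li$ is symmetric and $\Li(\rd M,N)=-\Li(M,N)$.
\item If $S$ is a simple subquotient of $M\tens N$, then
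$\Li(X,S)=\Li(X,M)+\Li(X,N)$ and
\[
\La(X,S)\le\La(X,M)+\La(X,N),\qquad \La(S,X)\le\La(M,X)+\La(N,X).
\]
Both are equalities if $M\tens N$ is simple, or if $X$ commutes with $M$ and
$N$.
\ee
\end{proposition}

The second assertion of (i) needs no reality assumption: $\de(M,N)$ is the sum
of the orders of the poles at $z=1$ of the two normalized $R$-matrices, which
are inverse to each other. Statement (iii) implies the same inequalities and
equalities for $\tLa$ and $\de$. We refer to them as \emph{subadditivity} and
\emph{additivity}. In particular, a simple module commuting with the
generators of a subcategory commutes with all its simple modules, and a tensor
product of commuting real simple modules is real simple.

\begin{proposition}[{\cite[\S3]{KKKO15}, \cite[\S4]{KKOP20}}]\label{prop:head}
Let $L$ be a real simple module and $X$ a simple module.
\bnum
\item The module $L\hconv X$ is simple, occurs once in $L\tens X$, and is the
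socle of $X\tens L$. Moreover $\rd(L\hconv X)\simeq\rd L\hconv\rd X$.
\item We have $(L\hconv X)\hconv\rd L\simeq X\simeq L\hconv(X\hconv\rd L)$. In
particular, $L\hconv X$ determines $X$.
\item We have $\La(L,L\hconv X)=\La(L,X)$, while $\La(L,S)<\La(L,X)$ for every
other composition factor $S$ of $L\tens X$.
\item Every composition factor $S$ of $L^n\tens X$ satisfies
$\de(L,S)\le[\de(L,X)-n]_+$. If $\de(L,X)=1$, there is an exact sequence
\[
0\to X\hconv L\to L\tens X\to L\hconv X\to0 .
\]
\ee
\end{proposition}

\begin{proposition}[{\cite[\S5]{KKOP23P}}]\label{prop:unmixed}
If $X_1,\dots,X_p$ are real simple modules such that $\de(\rd X_u,X_v)=0$ for
$u<v$, then $X_1\tens\cdots\tens X_p$ has a simple head.
\end{proposition}

\begin{remark}\label{rem:mirror}
All these facts remain true when we reverse every tensor product, exchange the
two arguments of $\La$ and of $\tLa$, and exchange $\rd$ with $\rd^{-1}$.
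Therefore every statement deduced from them has a \emph{mirror image}, which
we use without further proof.
\end{remark}

\subsection{Three lemmas}
The second part of Lemma~\ref{lem:power} is a variant of a lemma in
\cite[\S1]{KKOP25}. The argument for Lemma~\ref{lem:div} goes back to
\cite{KKKO18}.

\begin{lemma}\label{lem:trivial}
A simple module $Z$ which commutes with $\rd Z$ is trivial.
\end{lemma}

\begin{proof}
The non-zero morphism $\rd Z\tens Z\simeq Z\tens\rd Z\to\one$ gives
$Z\simeq\rd^2Z$ by adjunction.
\end{proof}

\begin{lemma}\label{lem:power}
Let $L$ be real simple, and let $X,Y$ be simple modules with $\de(L,X)\le1$
and $\de(L,Y)\le1$.
\bnum
\item There is a surjection $L^n\tens X^n\epi(L\hconv X)^n$ for every $n\ge0$.
\item If $X\tens Y$ is simple, then so is $(L\hconv X)\tens(L\hconv Y)$.
\ee
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:head}~(iv), $L$ commutes with $L\hconv X$ and with
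$L\hconv Y$. Thus (i) follows by induction from
\[
L^n\tens X^n\epi L^{n-1}\tens(L\hconv X)\tens X^{n-1}
\simeq(L\hconv X)\tens L^{n-1}\tens X^{n-1}.
\]
For (ii), set $W=(L\hconv X)\tens(L\hconv Y)$. We have
\begin{gather*}
L^2\tens X\tens Y\epi L\tens(L\hconv X)\tens Y
\simeq(L\hconv X)\tens L\tens Y\epi W,\\
W\hookrightarrow X\tens L\tens(L\hconv Y)
\simeq X\tens(L\hconv Y)\tens L\hookrightarrow X\tens Y\tens L^2 .
\end{gather*}
By Proposition~\ref{prop:head}~(i), the simple module $L^2\hconv(X\tens Y)$ is
both the head and the socle of $W$, and occurs only once in $W$. Hence $W$ is
simple.
\end{proof}

\begin{lemma}\label{lem:div}
Let $L$ be a real simple module.
\bnum
\item Let $Y$ be a simple module commuting with $L$, and suppose that
$[Y]=[L]f$ with $f\in K(\Cgz)$. Then $f=[X]$ for a simple module $X$ commuting
with $L$, and $Y\simeq L\tens X$.
\item If $X$ is simple and $\de(L,X)=1$, then $[L]$ divides neither
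$[L\hconv X]$ nor $[X\hconv L]$.
\ee
\end{lemma}

\begin{proof}
(i) Write $f=\sum_{X\in\mathcal X}c_X[X]$ with distinct simple modules $X$ and
$c_X\ne0$. Choose $X_0\in\mathcal X$ with $\La(L,X_0)$ maximal. By
Proposition~\ref{prop:head}~(ii) and (iii), the coefficient of $[L\hconv X_0]$
in $[L]f$ is $c_{X_0}$. Hence $Y\simeq L\hconv X_0$, and
$\La(L,X)\le\La(L,Y)$ for all $X\in\mathcal X$. The mirror image gives
$\La(X,L)\le\La(Y,L)$. Adding the two, we get $\de(L,X)\le\de(L,Y)=0$. So
$[Y]=\sum c_X[L\tens X]$, where the modules $L\tens X$ are simple and
distinct. The assertion follows.

(ii) The module $L\hconv X$ commutes with $L$. If $[L]$ divides its class,
then (i) gives $L\hconv X\simeq L\hconv X'$ with $X'$ commuting with $L$. Then
$X\simeq X'$, a contradiction. The other assertion is the mirror image.
\end{proof}

\section{Affine cuspidal modules and affine determinantial modules}
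\label{sec:modules}

In this section, we attach modules to an arbitrary word and study them by
induction on its length.

\subsection{Duality data and their reflections}
Let $\sfg$ be a simple Lie algebra of type $ADE$ with Cartan matrix
$(c_{\im\jm})_{\im,\jm\in\sfI}$. We write $\im\sim\jm$ if $c_{\im\jm}=-1$.

\begin{definition}[\cite{KKOP23P}]
A \emph{strong duality datum} of type $\sfg$ is a family
$\bbD=\{L_\im\}_{\im\in\sfI}$ of real simple modules such that, for all
$m\in\Z$,
\begin{equation}\label{eq:strong}
\de(\rd^mL_\im,L_\jm)
=\delta(\im=\jm)\,\delta(m=\pm1)+\delta(\im\sim\jm)\,\delta(m=0).
\end{equation}
Its \emph{reflection} $\Refl_\im\bbD$ is obtained by replacing $L_\im$ with
$\rd L_\im$, and $L_\jm$ with $L_\im\hconv L_\jm$ for each $\jm\sim\im$.
\end{definition}

A complete duality datum is a strong one with an extra generation property,
which we never use. By Proposition~\ref{prop:inv}~(ii), we have
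$\Li(L_\im,L_\jm)=-c_{\im\jm}$ and $\tLa(L_\im,L_\im)=1$.

\begin{proposition}[{\cite[Proposition 5.9]{KKOP23P}}]
If $\bbD$ is a strong duality datum of type $\sfg$, then so is
$\Refl_\im\bbD$.
\end{proposition}

From now on, we fix a strong duality datum $\bbD$ and a word
$\ii=(\im_1,\dots,\im_r)$ in $\sfI$. Set $\bbD_0=\bbD$ and
$\bbD_k=\Refl_{\im_k}\bbD_{k-1}=\{L_{\jm,k}\}_{\jm\in\sfI}$. The \emph{affine
cuspidal modules} are
\[
C_k=L_{\im_k,k-1}\qquad(1\le k\le r).
\]
For $[a,b]\subset[1,r]$, let $\cat[a,b]$ be the subcategory generated by
$C_a,\dots,C_b$. Proposition~\ref{prop:Phi} below shows that the $C_k$ are the
modules of \cite{KKOP25}, and that $\cat[1,r]$ is the category $\Cb$ for
$\ttb=\sigma_{\im_1}\cdots\sigma_{\im_r}$.

By the definition and Proposition~\ref{prop:head}~(ii), we have
\begin{equation}\label{eq:refl}
L_{\jm,k}\simeq
\begin{cases}\rd C_k&\text{if $\jm=\im_k$,}\\
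C_k\hconv L_{\jm,k-1}&\text{if $\jm\sim\im_k$,}\\
L_{\jm,k-1}&\text{otherwise,}\end{cases}
\qquad
L_{\jm,k-1}\simeq
\begin{cases}C_k&\text{if $\jm=\im_k$,}\\
L_{\jm,k}\hconv\rd C_k&\text{if $\jm\sim\im_k$,}\\
L_{\jm,k}&\text{otherwise.}\end{cases}
\end{equation}
Applying $\rd^{-1}$ to the second formula gives the mirror image of the first
one, for the reversed word and the data
$\rd^{-1}\bbD_r,\dots,\rd^{-1}\bbD_0$. The cuspidal modules of this mirror
situation are $C_r,\dots,C_1$. So Remark~\ref{rem:mirror} applies to all that
follows, with the order of the positions reversed.

Let $\Pos_k$ be the subcategory generated by the $\rd^mL_{\jm,k}$ with
$\jm\in\sfI$ and $m\ge0$. It is stable under $\rd$. By \eqref{eq:refl},
\begin{equation}\label{eq:Pgen}
\text{$\Pos_{k-1}$ is generated by $\Pos_k$ and $C_k$.}
\end{equation}
In particular, $C_s\in\Pos_k$ for $s>k$.

\begin{lemma}\label{lem:unmixed}
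If $X\in\Pos_k$ and $Z\in\cat[1,k]$ are simple, then $\de(\rd^mX,Z)=0$ for all
$m\ge1$. In particular $\tLa(X,Z)=0$.
\end{lemma}

\begin{proof}
We may assume that $Z=C_s$ with $s\le k$. Then $X\in\Pos_s$, and
$\de(\rd^mX,C_s)=\de(\rd^{m+1}X,L_{\im_s,s})$ vanishes by \eqref{eq:strong}
for $\bbD_s$.
\end{proof}

\subsection{The PBW theorem}

\begin{proposition}\label{prop:PBW}
Let $1\le a\le b\le r$ and $C=C_b$.
\bnum
\item Every simple module $Z$ of $\cat[a,b]$ is isomorphic to $C^n\hconv Z'$
for a unique pair $(n,Z')\in\Z_{\ge0}\times\Irr\cat[a,b-1]$. Moreover
$n=\de(\rd C,Z)$.
\item $K(\cat[a,b])$ is the polynomial ring in $[C]$ over $K(\cat[a,b-1])$.
Hence it is the polynomial ring over $\Z$ in $[C_a],\dots,[C_b]$.
\ee
\end{proposition}

\begin{proof}
Let $X$ be simple. Proposition~\ref{prop:head}~(iii) for $L=C^n$, together
with $\tLa(C,C)=1$, gives
\begin{equation}\label{eq:top}
\tLa(C,C^n\hconv X)=n+\tLa(C,X),
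\end{equation}
and shows that $\tLa(C,S)$ is strictly smaller for the other composition
factors $S$ of $C^n\tens X$.

For $b\ge a-1$, let $\mathcal Z[a,b]$ be the set of simple modules
$Z\in\Pos_{a-1}$ which commute with $\rd X$ for every simple $X\in\Pos_b$. It
contains $\Irr\cat[a,b]$ by Lemma~\ref{lem:unmixed}. We prove that the two
sets are equal by induction on $b$. For $b=a-1$, take $X=Z$ and apply
Lemma~\ref{lem:trivial}.

Let $b\ge a$ and $Z\in\mathcal Z[a,b]$. Since $\rd C\in\Pos_b$, the module $Z$
commutes with $\rd^mC$ for $m\ge2$. Thus $n:=\de(\rd C,Z)$ equals
$\tLa(C,Z)$. Set $Z'=Z\hconv(\rd C)^n$. By Proposition~\ref{prop:head}~(ii)
and (iv), we have $Z\simeq C^n\hconv Z'$, and $Z'$ commutes with $\rd C$.
Clearly $Z'\in\Pos_{a-1}$.

Consider the modules $\rd^mL_{\jm,b}$ with $m\ge1$. All of them commute with
$Z$, and all but $\rd^2C$ commute with $\rd C=L_{\im_b,b}$. So all of them,
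except possibly $\rd^2C$, commute with $Z'$. It follows that
$\tLa(C,Z')=-\de(\rd^2C,Z')$. On the other hand, \eqref{eq:top} gives
$\tLa(C,Z')=0$. Hence $Z'$ commutes with $\rd^2C$ too. By \eqref{eq:Pgen} and
the induction hypothesis, $Z'\in\mathcal Z[a,b-1]=\Irr\cat[a,b-1]$. Therefore
$Z\in\cat[a,b]$. This completes the induction and proves the existence
in (i).

If $Z'\in\Irr\cat[a,b-1]$, then $\tLa(C,Z')=0$ by Lemma~\ref{lem:unmixed}. So
\eqref{eq:top} recovers $n$ from $C^n\hconv Z'$, and
Proposition~\ref{prop:head}~(ii) recovers $Z'$. Moreover, $[C]^n[Z']$ is the
sum of $[C^n\hconv Z']$ and of classes $[C^{n'}\hconv Z'']$ with $n'<n$. Hence
the products $[C]^n[Z']$ form a basis of $K(\cat[a,b])$, which is (ii).
\end{proof}

\subsection{Affine determinantial modules}

\begin{definition}[\cite{KKOP24A,KKOP25}]
Let $s_1<\dots<s_p$ be the positions in $[a,b]$ at which the letter $\im$
occurs. The \emph{affine determinantial module} $M_\im[a,b]$ is the head of
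$C_{s_p}\tens\cdots\tens C_{s_1}$. It is $\one$ if $p=0$.
\end{definition}

This module is simple by Lemma~\ref{lem:unmixed} and
Proposition~\ref{prop:unmixed}. Consequently it is a quotient of
$M_\im[s+1,b]\tens M_\im[a,s]$ for every $s\in[a-1,b]$. In particular,
$M_\im[a,b]\simeq C_b\hconv M_\im[a,b-1]$ if $\im_b=\im$. The next lemma is the
heart of the proof.

\begin{lemma}\label{lem:key}
The module $M_\im[a,k]$ is real. If $\im$ occurs in $[a,k]$, then
\[
\de\bigl(L_{\jm,k},M_\im[a,k]\bigr)=\delta(\im=\jm)
\qquad\text{for all $\jm\in\sfI$.}
\]
\end{lemma}

\begin{proof}
We argue by induction on $k$, the case $k=a-1$ being trivial. Set $C=C_k$ and
$N=M_\im[a,k-1]$. Whether or not $\im$ occurs in $[a,k-1]$, the induction
hypothesis says that $N$ is real and
$\de(L_{\jm,k-1},N)\le\delta(\im=\jm)$. In particular
$\de(C,N)\le\delta(\im_k=\im)$.

Suppose that $\im_k\ne\im$, so that $M_\im[a,k]=N$. Then $N$ commutes with
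$C$, and with $\rd C$ by Lemma~\ref{lem:unmixed}. Subadditivity, applied to
both formulas in \eqref{eq:refl}, gives
$\de(L_{\jm,k},N)=\de(L_{\jm,k-1},N)$ for all $\jm$.

Suppose that $\im_k=\im$, so that $M_\im[a,k]\simeq C\hconv N$. This module is
real by Lemma~\ref{lem:power}~(ii) with $X=Y=N$. For $\jm=\im$, we have
$\de(\rd C,C\hconv N)=1$ by Proposition~\ref{prop:PBW}~(i). For $\jm\sim\im$,
the module $L_{\jm,k-1}$ commutes with $N$ and $\de(C,L_{\jm,k-1})=1$. So
$L_{\jm,k}\simeq C\hconv L_{\jm,k-1}$ commutes with $C\hconv N$ by
Lemma~\ref{lem:power}~(ii). For the remaining $\jm$, the module
$L_{\jm,k}=L_{\jm,k-1}$ commutes with both $C$ and $N$.
\end{proof}

Define two upper unitriangular $r\times r$ matrices $A$ and $H$ by
\begin{equation}\label{eq:AH}
A_{uv}=c_{\im_u\im_v},\qquad H_{uv}=-\Li(C_u,C_v)\qquad(u<v).
\end{equation}

\begin{proposition}\label{prop:central}
The module $M=M_\im[a,b]$ commutes with every simple module of $\cat[a,b]$.
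For $s\in[a,b]$, we have
\[
\tLa(C_s,M)=\textstyle\sum_vH_{sv},\qquad \tLa(M,C_s)=\sum_vH_{vs},
\]
where $v$ ranges over the positions of $\im$ in $[a,b]$.
\end{proposition}

\begin{proof}
Set $C=C_s$. Let $M_<$, $M_\le$, $M_\ge$, $M_>$ be the modules $M_\im[\,\cdot\,]$
of the intervals $[a,s-1]$, $[a,s]$, $[s,b]$, $[s+1,b]$. By
Lemma~\ref{lem:key}, we have $\de(C,M_<)\le\delta(\im_s=\im)$. Hence, by
Proposition~\ref{prop:head}~(iii) and (iv), $C$ commutes with $M_\le$ and
$\La(C,M_\le)=\La(C,M_<)$. By the mirror image, $C$ commutes with $M_\ge$ and
$\La(M_\ge,C)=\La(M_>,C)$. Since $M$ is a quotient of $M_\ge\tens M_<$ and of
$M_>\tens M_\le$, we obtain
\begin{align*}
\La(C,M)&\le\La(C,M_\ge)+\La(C,M_<)=-\La(M_>,C)+\La(C,M_<),\\
\La(M,C)&\le\La(M_>,C)+\La(M_\le,C)=\La(M_>,C)-\La(C,M_<).
\end{align*}
The right-hand sides add up to $0$. So $\de(C,M)=0$, which proves the first
assertion, and both inequalities are equalities. By Lemma~\ref{lem:unmixed},
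$\La$ and $\Li$ agree on the pairs $(C,M_<)$ and $(M_>,C)$. Also
$\Li(C,M)=\Li(C,M_<)+\Li(C,M_>)-2\,\delta(\im_s=\im)$. Therefore
\[
\tLa(C,M)=\delta(\im_s=\im)-\Li(C,M_>),\qquad
\tLa(M,C)=\delta(\im_s=\im)-\Li(C,M_<),
\]
and these are the stated sums.
\end{proof}

The following identity is a familiar one for root systems (cf.\ \cite{Bi26}).

\begin{lemma}\label{lem:inverse}
We have $H=A^{-1}$. In particular, $H$ depends only on $\ii$.
\end{lemma}

\begin{proof}
Let $u<v$. By \eqref{eq:refl},
$\Li(C_u,L_{\jm,s})=\Li(C_u,L_{\jm,s-1})-c_{\im_s\jm}\Li(C_u,C_s)$. Take
$\jm=\im_v$ and sum over $u<s<v$. Since
$\Li(C_u,L_{\im_v,u})=-\Li(L_{\im_u,u},L_{\im_v,u})=c_{\im_u\im_v}$, we get
$-H_{uv}=A_{uv}+\sum_{u<s<v}H_{us}A_{sv}$. This says that $(HA)_{uv}=0$.
\end{proof}

\section{Maximal commuting families and their mutations}\label{sec:seeds}

In this section, $\cat$ is any subcategory of $\Cgz$ such that $K(\cat)$ is a
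unique factorization domain. We show that suitable commuting families in
$\cat$ can be mutated indefinitely (cf.\ \cite{Sak26}).

\subsection{Monoidal seeds}
A \emph{commuting family} in $\cat$ is a finite family
$\sfM=(M_j)_{j\in\sfJ}$ of pairwise commuting real simple modules of $\cat$.
Its \emph{monomials} are the real simple modules
$\sfM^\bfa=\bigotimes_jM_j^{a_j}$ with $\bfa\in\Z_{\ge0}^\sfJ$.

\begin{definition}[\cite{KKOP20,KKOP24A}]\label{def:seed}
A \emph{monoidal seed} $(\sfM,\tB)$ consists of a commuting family and an
integer matrix $\tB=(b_{jk})_{j\in\sfJ,\,k\in\Jex}$, where $\Jex\subset\sfJ$
and the part $\Jex\times\Jex$ is skew-symmetric. It admits a
\emph{$\La$-mutation} at $k\in\Jex$ if there are a real simple module
$M_k'\in\cat$ with $\de(M_j,M_k')=\delta(j=k)$ for all $j$, and an exact
sequence
\begin{equation}\label{eq:exch}
0\to\sfM^\bfu\to M_k\tens M_k'\to\sfM^\bfv\to0,
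\qquad u_j=[b_{jk}]_+,\quad v_j=[-b_{jk}]_+ .
\end{equation}
The mutated seed is $(\sfM',\mu_k\tB)$, where $\sfM'$ has $M_k'$ in place of
$M_k$ and $\mu_k$ is the matrix mutation of \cite{FZ02}. The seed is
\emph{completely $\La$-admissible} if every finite sequence of $\La$-mutations
can be performed. If moreover $K(\cat)$ is the cluster algebra with initial
seed $(([M_j])_j,\tB)$, frozen variables not being inverted, then $\cat$ is a
\emph{monoidal categorification} of this cluster algebra.
\end{definition}

We call a commuting family $\sfM$ \emph{maximal} if every simple module of
$\cat$ which commutes with all the $M_j$ is isomorphic to $\sfM^\bfa$ for a
unique $\bfa$.

\begin{lemma}\label{lem:prime}
If $\sfM$ is maximal, the classes $[M_j]$ are algebraically independent and
are pairwise non-associated primes of $K(\cat)$.
\end{lemma}

\begin{proof}
The monomials are distinct simple modules. So the $[M_j]$ are algebraically
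independent, and they are pairwise non-associated non-units. Let $X\in\cat$ be
simple and $n_j=\de(M_j,X)$. By Proposition~\ref{prop:head}~(iv) and
subadditivity, every composition factor of $X\tens\sfM^\bfn$ commutes with all
the $M_j$, and so is a monomial. Thus $K(\cat)$ lies in the ring of Laurent
polynomials in the $[M_j]$.

Suppose that $[M_j]=f_1f_2$ in $K(\cat)$. Each $f_l$ is a unit of that ring,
so $\pm f_l[\sfM^\bfv]=[\sfM^\bfu]$ for some $\bfu,\bfv$. By
Lemma~\ref{lem:div}~(i), $\pm f_l$ is the class of a simple module. By
additivity this module commutes with every member of $\sfM$, so it is a
monomial. It follows that $f_1$ or $f_2$ is $\pm1$. Hence $[M_j]$ is
irreducible, and therefore prime.
\end{proof}

\subsection{Existence and uniqueness of mutations}
Call a real simple module $M\in\cat$ \emph{central} if it commutes with every
simple module of $\cat$, and \emph{exchangeable} if $\de(M,X)=1$ for some
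simple $X\in\cat$. These properties depend only on $M$ and $\cat$.

\begin{definition}\label{def:regular}
A commuting family $\sfM$ is \emph{regular} if
\bna
\item it is maximal,
\item each $M_j$ is central or exchangeable,
\item the matrix $G(\sfM)=(\tLa(M_i,M_j))_{i,j\in\sfJ}$ is invertible over
$\Q$.
\ee
In this case, $\Jex$ is the set of indices of the exchangeable members, and
$\tB(\sfM)$ is the $\sfJ\times\Jex$ submatrix of $-G(\sfM)^{-1}$.
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $\sfM$ be a regular family.
\bnum
\item The pair $(\sfM,\tB(\sfM))$ is a monoidal seed and admits a
$\La$-mutation at every $k\in\Jex$. The mutated family $\sfM'$ is regular, and
$\tB(\sfM')=\mu_k\tB(\sfM)$. Hence $(\sfM,\tB(\sfM))$ is completely
$\La$-admissible.
\item If a maximal commuting family differs from $\sfM$ at exactly one index
$k$, then $k\in\Jex$ and this family is $\sfM'$.
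\ee
\end{theorem}

\begin{proof}
Fix $k\in\Jex$ and a simple module $X\in\cat$ with $\de(M_k,X)=1$. We use
Lemma~\ref{lem:prime} freely.

\step1\emph{Construction of $M_k'$.}
Set $n_k=0$, and $n_j=\de(M_j,X)$ for $j\ne k$. Every composition factor $Y$
of $X\tens\sfM^\bfn$ commutes with the $M_j$ for $j\ne k$, and satisfies
$\de(M_k,Y)\le1$. Suppose that all these $Y$ commute with $M_k$. Then every
composition factor of $M_k\tens X\tens\sfM^\bfn$ has the form $M_k\tens Y$. So
$[M_k]$ divides the class of the quotient $(M_k\hconv X)\tens\sfM^\bfn$. Being
prime, it divides $[M_k\hconv X]$, contrary to Lemma~\ref{lem:div}~(ii).

Hence there is a simple $Y\in\cat$ with $\de(M_j,Y)=\delta(j=k)$ for all $j$.
If $[M_j]$ divides $[Y]$ for some $j\ne k$, then $Y\simeq M_j\tens Y_1$ by
Lemma~\ref{lem:div}~(i), and $Y_1$ has the same property as $Y$. After
finitely many such divisions we reach a simple module $M_k'\in\cat$ such that
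\[
\de(M_j,M_k')=\delta(j=k)\ \text{ for all $j$},\qquad
[M_j]\nmid[M_k']\ \text{ for $j\ne k$}.
\]

\step2\emph{The exact sequence.}
By Proposition~\ref{prop:head}~(iv), $M_k\tens M_k'$ has two composition
factors, and both commute with all the $M_j$. So there is an exact sequence
$0\to\sfM^\bfu\to M_k\tens M_k'\to\sfM^\bfv\to0$. Lemma~\ref{lem:div}~(ii)
gives $u_k=v_k=0$. For $j\ne k$, the prime $[M_j]$ does not divide
$[M_k][M_k']$, so $u_jv_j=0$.

Let us check that $M_k'$ is real. We have
$[M_k][M_k']^2=[\sfM^\bfu\tens M_k']+[\sfM^\bfv\tens M_k']$. The two modules
on the right are simple and do not commute with $M_k$. If $M_k'\tens M_k'$
were not simple, then for any composition factor $S$ of it, $M_k\tens S$ would
be one of these two modules. But a simple module of the form $M_k\tens S$
commutes with $M_k$.

\step3\emph{A simple module $Z\in\cat$ commuting with all the $M_j$,
$j\ne k$, is a monomial in $\sfM$ or in $\sfM'$.}
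Let $d\ge0$ be minimal such that $M_k^d\hconv Z$ commutes with $M_k$, and
write $M_k^d\hconv Z\simeq\sfM^\bfa$. We may assume that $d>0$. Then $a_k=0$,
since otherwise Proposition~\ref{prop:head}~(ii) would give
$M_k^{d-1}\hconv Z\simeq\sfM^{\bfa-e_k}$. By Lemma~\ref{lem:power}~(i), both
\[
M_k^d\tens\bigl(Z\tens\sfM^{d\bfv}\bigr)\qquad\text{and}\qquad
M_k^d\tens\bigl((M_k')^d\tens\sfM^\bfa\bigr)
\]
surject onto $\sfM^{\bfa+d\bfv}$. The modules in parentheses are simple, so
they are isomorphic by Proposition~\ref{prop:head}~(ii). As no $[M_j]$ with
$j\ne k$ divides $[M_k']$, we conclude that $\bfa-d\bfv\in\Z_{\ge0}^\sfJ$ and
$Z\simeq(M_k')^d\tens\sfM^{\bfa-d\bfv}$.

A monomial in $\sfM$ commutes with $M_k'$ only if it does not involve $M_k$.
The exponent of $M_k'$ in a monomial $Y$ in $\sfM'$ is $\de(M_k,Y)$, and the
other exponents are then determined by $\sfM$. Thus $\sfM'$ is maximal. It
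satisfies Definition~\ref{def:regular}~(b) with the same $\Jex$, because
$M_k'$ is exchangeable and the other members have not changed.

\step4\emph{The exchange matrix.}
Set $G=G(\sfM)$ and $b^k=\bfu-\bfv$. Additivity gives
$\Li(M_j,\sfM^\bfu)=\Li(M_j,\sfM^\bfv)$ for all $j$, and
$\La(M_j,\sfM^\bfu)=\La(M_j,\sfM^\bfv)$ for $j\ne k$. By
Proposition~\ref{prop:head}~(iii) and its mirror image,
\[
\La(M_k,\sfM^\bfu)-\La(M_k,\sfM^\bfv)=-\La(M_k',M_k)-\La(M_k,M_k')=-2 .
\]
Since $G+G^\tr=-(\Li(M_i,M_j))_{i,j}$, it follows that
\begin{equation}\label{eq:Gb}
Gb^k=-e_k,\qquad G^\tr b^k=e_k .
\end{equation}
So $b^k$ is the $k$-th column of $\tB=\tB(\sfM)$, and the sequence in (2) is
\eqref{eq:exch}. For $j,k\in\Jex$, we have
$b_{jk}=(G^\tr b^j)^\tr b^k=(b^j)^\tr Gb^k=-b_{kj}$.

\step5\emph{Mutation of the matrix.}
Let $E$ be the matrix with $Ee_k=\bfv-e_k$ and $Ee_j=e_j$ for $j\ne k$. By
additivity applied to \eqref{eq:exch}, the matrices of $\La$ and $\Li$ for
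$\sfM'$ are obtained from those for $\sfM$ by $Y\mapsto E^\tr YE$. (The
$(k,k)$-entry of the former is $0$ because $M_k'$ is real.) Hence
$G(\sfM')=E^\tr GE$. As $E^2=1$, this matrix is invertible, and $\sfM'$ is
regular. Let $F$ be the $\Jex\times\Jex$ submatrix of $E^\tr$, and $\iota$ the
$\sfJ\times\Jex$ submatrix of the identity. Then $F^2=1$ and
$E^\tr\iota=\iota F$, and the mutation rule reads $\mu_k\tB=E\tB F$
(\cite[\S3]{BZ05}). Therefore
\[
G(\sfM')\,\mu_k\tB=E^\tr G\tB F=-E^\tr\iota F=-\iota,
\]
that is, $\mu_k\tB=\tB(\sfM')$. This proves (i).

\step6 Let $N$ be the $k$-th member of a family as in (ii). Its class is prime
and differs from all the $[M_j]$. So $N$ is not a monomial in $\sfM$, and
hence does not commute with $M_k$. Thus $k\in\Jex$. By (3), $N$ is a monomial
in $\sfM'$. Since $[N]$ is prime, $N\simeq M_k'$.
\end{proof}

\section{Admissible chains of $i$-boxes and monoidal categorification}
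\label{sec:main}

In this section, we prove the classical form of the main theorem. We keep the
notation of Section~\ref{sec:modules}.

\subsection{Admissible chains}
A \emph{chain} $\frakC$ is a sequence of intervals
\[
\emptyset=\tc_0\subset\tc_1\subset\dots\subset\tc_r=[1,r],\qquad|\tc_k|=k .
\]
Let $z_k$ be the element of $\tc_k\setminus\tc_{k-1}$, and let
$h_k=\im_{z_k}$. The smallest interval containing all the positions of $h_k$
in $\tc_k$ is the $k$-th \emph{$i$-box} of $\frakC$. In this way, chains are
the same as the \emph{admissible chains of $i$-boxes} with range $[1,r]$ of
\cite{KKOP24A,KKOP25}, the $\tc_k$ being their envelopes.

Set $\sfJ=[1,r]$, and let $\Jex$ be the set of $k$ such that the letter $h_k$
occurs outside $\tc_k$. We define
\[
\sfM(\frakC)=(M_k)_{k\in\sfJ},\qquad M_k=M_{h_k}[\tc_k],\qquad
P_{uk}=\delta(u\in\tc_k)\,\delta(\im_u=h_k).
\]
The matrix $P=(P_{uk})$ becomes unitriangular when its rows are put in the
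order $z_1,\dots,z_r$. With $A$ as in \eqref{eq:AH}, we set
\begin{equation}\label{eq:B}
\tB(\frakC)=\text{the $\sfJ\times\Jex$ submatrix of }-P^{-1}A(P^{-1})^\tr .
\end{equation}
It depends only on $\ii$ and $\frakC$.

\begin{proposition}\label{prop:regular}
The family $\sfM(\frakC)$ is regular in $\cat[1,r]$, with set of exchangeable
indices $\Jex$. Moreover $G(\sfM(\frakC))=P^\tr A^{-1}P$, and hence
$\tB(\sfM(\frakC))=\tB(\frakC)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:key} and Proposition~\ref{prop:central}, $M_k$ is real and
is central in $\cat[\tc_k]$, which contains $M_1,\dots,M_k$. So
$\sfM=\sfM(\frakC)$ is a commuting family. Each $K(\cat[\tc_k])$ is factorial
by Proposition~\ref{prop:PBW}. We check the three conditions of
Definition~\ref{def:regular}.

\step a We show by induction on $k\ge0$ that $(M_1,\dots,M_k)$ is maximal in
$\cat[\tc_k]$. The case $k=0$ is trivial. By mirror symmetry, we may assume
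that $\tc_k=[a,b]$ and $z_k=b$. Set $C=C_b$ and $N=M_{h_k}[a,b-1]$, so that
$M_k\simeq C\hconv N$. Either $N\simeq\one$, or $N\simeq M_j$ for some $j<k$
and $\de(C,N)=1$ by Lemma~\ref{lem:key}.

Let $Z\in\cat[a,b]$ be a simple module commuting with $M_1,\dots,M_k$. Write
$Z\simeq C^n\hconv Z'$ as in Proposition~\ref{prop:PBW}. Since $N$ is central
in $\cat[a,b-1]$, the module $Z'\tens N^n\simeq N^n\tens Z'$ is simple. So
$C^n\tens Z'\tens N^n$ has a simple head. It surjects onto $Z\tens N^n$, and
onto $M_k^n\tens Z'$ by Lemma~\ref{lem:power}~(i). Both modules are simple,
whence
\begin{equation}\label{eq:ZN}
Z\tens N^n\simeq M_k^n\tens Z' .
\end{equation}
By additivity, $Z'$ commutes with $M_1,\dots,M_{k-1}$, so it is a monomial in
these modules. If $N\simeq\one$, then $Z$ is a monomial. Otherwise $[N]$ is
prime in $K(\cat[a,b-1])$ by Lemma~\ref{lem:prime}, hence in the polynomial
ring $K(\cat[a,b])$. It does not divide $[M_k]=[C\hconv N]$, by
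Lemma~\ref{lem:div}~(ii). So \eqref{eq:ZN} shows that the exponent of $N$ in
$Z'$ is at least $n$, and again $Z$ is a monomial. Finally, the exponent of
$M_k$ in a monomial $Y$ is $\de(\rd C,Y)$, and the other exponents are unique
by induction.

\step b If $k\notin\Jex$, then $M_k=M_{h_k}[1,r]$ is central. Let $k\in\Jex$
and $\tc_k=[a,b]$. By mirror symmetry, we may assume that $h_k$ occurs to the
right of $b$. Let $s>b$ be the first such position. Then
$M_k=M_{h_k}[a,s-1]$ and $C_s=L_{h_k,s-1}$. So $\de(C_s,M_k)=1$ by
Lemma~\ref{lem:key}.

\step c Let $j\le k$. The module $M_j$ is a quotient of a tensor product of
the $C_u$ with $P_{uj}=1$, and these commute with $M_k$. Additivity and
Proposition~\ref{prop:central} give
\[
\tLa(M_j,M_k)=\textstyle\sum_{u,v}P_{uj}H_{uv}P_{vk},\qquad
\tLa(M_k,M_j)=\sum_{u,v}P_{vk}H_{vu}P_{uj}.
\]
Thus $G(\sfM)=P^\tr HP$, and Lemma~\ref{lem:inverse} completes the proof.
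\end{proof}

\subsection{Monoidal categorification of a cluster algebra}
Two chains are related by a \emph{box move} if they differ in exactly one
interval $\tc_k$. A chain is determined by the sides, left or right, on which
$z_2,\dots,z_r$ are added. A box move changes the first side or transposes two
different consecutive sides. Hence any two chains are connected by box moves.

\begin{theorem}\label{thm:main}
Let $\bbD$ be a strong duality datum, $\ii$ a word of length $r$, and $\frakC$
a chain.
\bnum
\item $(\sfM(\frakC),\tB(\frakC))$ is a completely $\La$-admissible monoidal
seed in $\cat[1,r]$.
\item The seeds of any two chains are connected by a sequence of mutations and
permutations of indices, which can be chosen independently of $\g$ and $\bbD$.
\item $\cat[1,r]$ is a monoidal categorification of the cluster algebra with
initial seed $(([M_k])_k,\tB(\frakC))$. In particular, every cluster monomial
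is the class of a real simple module.
\ee
\end{theorem}

\begin{proof}
Assertion (i) follows from Proposition~\ref{prop:regular} and
Theorem~\ref{thm:criterion}~(i).

For (ii), consider a box move at $k$. Then $\tc_{k+1}=[a,b]$ and
$\tc_{k-1}=[a+1,b-1]$, while $\tc_k$ is $[a,b-1]$ in one chain and $[a+1,b]$
in the other. If $\im_a\ne\im_b$, the move transposes the members
$M_{\im_a}[a,b]$ and $M_{\im_b}[a,b]$ of the family. If $\im_a=\im_b=\im$, it
replaces $M_\im[a,b-1]$ by $M_\im[a+1,b]$ and changes nothing else. These two
modules are not isomorphic, since $\de(\rd C_b,\,\cdot\,)$ takes the values
$0$ and $1$ on them. By Theorem~\ref{thm:criterion}~(ii), the move is the
mutation at $k$. In both cases the exchange matrices correspond, because they
are determined by the families.

For (iii), the $[M_k]$ are algebraically independent by
Lemma~\ref{lem:prime}. So they define a cluster algebra $\mathscr A$ in the
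field of fractions of $K(\cat[1,r])$. By (i), its cluster variables are
classes of modules of $\cat[1,r]$, so $\mathscr A\subset K(\cat[1,r])$. Each
$C_s$ is the first member of the family of a chain with $\tc_1=\{s\}$. By
(ii), $[C_s]$ is a cluster variable. These classes generate $K(\cat[1,r])$ by
Proposition~\ref{prop:PBW}.
\end{proof}

\subsection{Exchange matrices and T-systems}
The $k$-th row of $P^{-1}$ is the transpose of $p_k=e_{z_k}-e_{z_l}$, where
$l$ is the smallest index $l>k$ with $h_l=h_k$. The second term is omitted if
there is no such $l$. So \eqref{eq:B} says that
\[
b_{jk}=-p_j^\tr Ap_k,\qquad Pb^k=-Ap_k .
\]
For $a<b$ with $\im_a=\im_b=\im$, the definition of $A$ gives
\begin{equation}\label{eq:y}
-A(e_a-e_b)=e_a+e_b+\textstyle\sum_{a<s<b}c_{\im_s\im}\,e_s .
\end{equation}

\begin{remark}
Take the chain with $\tc_k=[1,k]$, and let $k^+$ be the next position of the
letter $\im_k$, or $+\infty$. Then \eqref{eq:y} gives
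\[
b_{jk}=\begin{cases}
1&\text{if $j=k^+$, or if $\im_j\sim\im_k$ and $j<k<j^+<k^+$,}\\
-1&\text{if $k=j^+$, or if $\im_j\sim\im_k$ and $k<j<k^+<j^+$,}\\
0&\text{otherwise.}\end{cases}
\]
This is the initial exchange matrix of \cite{KKOP25}. For a general chain,
\cite{KKOP25} uses the matrix of \cite{KK24}. It is shown combinatorially in
\cite{CQW25} that these matrices change under a box move by the transposition
or the mutation that we found above. Hence they coincide with \eqref{eq:B}.
\end{remark}

\begin{corollary}[T-systems, \cite{KKOP24A,KKOP25}]
If $a<b$ and $\im_a=\im_b=\im$, there is an exact sequence
\[
0\to\bigotimes_{\jm\sim\im}M_\jm[a,b]\to M_\im[a+1,b]\tens M_\im[a,b-1]
\to M_\im[a,b]\tens M_\im[a+1,b-1]\to0 .
\]
\end{corollary}

\begin{proof}
Take a chain with $\tc_{k-1}=[a+1,b-1]$, $\tc_k=[a,b-1]$ and
$\tc_{k+1}=[a,b]$. The middle term is $M_k'\tens M_k$, which has socle
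$\sfM^\bfv$ and head $\sfM^\bfu$. Each factor of the two outer terms is trivial
or a member of $\sfM(\frakC)$. Since $p_k=e_a-e_b$, formula \eqref{eq:y} says
that $Pb^k$ is the sum of the columns of $P$ for the factors on the right,
minus the sum of those for the factors on the left.
\end{proof}

\section{Bosonic extensions and quantum cluster algebra structure}
\label{sec:quantum}

In this section, we recall what we need about $\hA$ and about
$(q,t)$-characters, and then quantize Theorem~\ref{thm:main}. We set
$\bbA=\Z[q^{\pm1/2}]$ and $\ttb=\sigma_{\im_1}\cdots\sigma_{\im_r}$.

\subsection{Bosonic extensions}
The bosonic extension $\hA$ of type $\sfg$ is the $\Q(q^{1/2})$-algebra with
generators $f_{\im,m}$ $(\im\in\sfI,\ m\in\Z)$. Its relations are the quantum
Serre relations for each fixed $m$, together with
\[
f_{\im,m}f_{\jm,p}=q^{(-1)^{p-m+1}c_{\im\jm}}f_{\jm,p}f_{\im,m}
+\delta(\im=\jm)\,\delta(p=m+1)\,(1-q^2)\qquad(m<p).
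\]
It has an integral form $\hA_\bbA$, which is the ordered tensor product of
subalgebras $\hA_\bbA[m]$ $(m\in\Z)$. Each of these is a copy of the integral
quantum unipotent coordinate ring of $\sfg$. Let $\tG$ be the normalized global
basis of $\hA_\bbA$, and let $\TT_\im$ be the braid symmetries
(\cite{KKOP24,KKOP24B}). The latter commute with the shift
$\overline{\mathcal D}\colon f_{\jm,m}\mapsto f_{\jm,m+1}$. We set
\[
F^{\ii}_k=\TT_{\im_1}\cdots\TT_{\im_{k-1}}(f_{\im_k,0})\qquad(1\le k\le r).
\]
For a reduced word $\ww=(\jm_1,\dots,\jm_\ell)$ of the longest element $w_0$,
we extend the definition to all $k\in\Z$ by
$F^{\ww}_{k+\ell}=\overline{\mathcal D}F^{\ww}_k$. We also write
$\ww'=(\jm_2,\dots,\jm_\ell,\jm_1^*)$, where $\alpha_{\jm^*}=-w_0\alpha_\jm$.

\begin{theorem}[\cite{OP24,KKOP24,KKOP24B}]\label{thm:bos}\hfill
\bnum
\item The $\TT_\im$ preserve $\tG$, which contains the $f_{\jm,m}$.
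\item The ordered monomials in $F^{\ii}_1,\dots,F^{\ii}_r$ form an
$\bbA$-basis of a subalgebra $\hA_\bbA(\ttb)$. It depends only on $\ttb$ and
is spanned by a subset of $\tG$.
\item The $F^{\ww}_k$ $(k\in\Z)$ generate $\hA_\bbA$, and
$\TT_{\jm_1}\cdots\TT_{\jm_\ell}(f_{\jm^*,0})=f_{\jm,1}$ for all $\jm$.
\ee
\end{theorem}

By (iii) and the definitions, $\TT_{\jm_1}F^{\ww'}_k=F^{\ww}_{k+1}$ for all
$k\in\Z$.

The analogous construction for modules is given in \cite{KKOP23P}. A strong
duality datum $\bbD$ defines an exact monoidal Schur--Weyl functor
$\mathcal F_\bbD$ on the category of quiver Hecke modules which categorifies
$\hA_\bbA[0]$. For $1\le k\le\ell$, let $S^{\bbD,\ww}_k$ be the image of the
cuspidal module corresponding to $F^{\ww}_k$, and extend by
$S^{\bbD,\ww}_{k+\ell}=\rd S^{\bbD,\ww}_k$. By
\cite[Proposition 5.10]{KKOP23P},
\begin{equation}\label{eq:shift}
S_k^{\Refl_{\jm_1}\bbD,\,\ww'}\simeq S^{\bbD,\ww}_{k+1}\qquad(k\in\Z).
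\end{equation}

\subsection{Quantum Grothendieck rings}
Suppose that $\g$ is untwisted. The quantum Grothendieck ring $\Kt$ is a
subalgebra of a quantum torus with a bar anti-involution. It has a
$\Z[t^{\pm1/2}]$-basis of bar-invariant elements $[S]_t$ $(S\in\Irr\Cgz)$, the
\emph{$(q,t)$-characters}. Setting $t^{1/2}=1$ gives a ring homomorphism
$\ev\colon\Kt\to K(\Cgz)$ such that
\begin{equation}\label{eq:tri}
\ev[S]_t\in[S]+\textstyle\sum_{S'\prec S}\Z\,[S'],
\end{equation}
where $\prec$ is the Nakajima order (\cite{Nak04,Her04}). Each
$\mathrm Q$-datum $\calQ$ of $\g$ gives a strong duality datum $\bbD_\calQ$. We
assume that its type is $\sfg$, as is the case for $\g=\sfg^{(1)}$.

\begin{theorem}\label{thm:Kt}\hfill
\bnum
\item {\rm(\cite{HL15,FHOO,KKOP23P,KKOP24})} There is a ring isomorphism
$\Psi_\calQ\colon\hA_\bbA\to\Kt$ which sends $q^{1/2}$ to $t^{-1/2}$ and $\tG$
onto the set of $(q,t)$-characters of simple modules. If $\ww$ is adapted to
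$\calQ$, then $S=S^{\bbD_\calQ,\ww}_k$ is a fundamental module,
$\Psi_\calQ(F^{\ww}_k)=[S]_t$ and $\ev[S]_t=[S]$.
\item {\rm(\cite{Nak04,VV03}, \cite[Corollary 6.15]{FO21})} Let
$\g=\sfg^{(1)}$. Then $\ev[S]_t=[S]$ for every simple $S$, and the structure
constants of the basis $\{[S]_t\}$ lie in $\Z_{\ge0}[t^{\pm1/2}]$. For
commuting real simple modules $M$ and $N$, we have
$[M]_t[N]_t=t^{\La(M,N)/2}[M\tens N]_t$.
\ee
\end{theorem}

\subsection{Specialization along a duality datum}
By Theorem~\ref{thm:Kt} for $\sfg^{(1)}$, the ring
$\hA_\bbA/(q^{1/2}-1)\hA_\bbA$ is commutative. So it is the tensor product,
as a ring, of the specializations of the $\hA_\bbA[m]$. For any $\g$ and any
strong duality datum $\bbD$ of type $\sfg$, we may therefore define, following
\cite{KKOP25}, a ring homomorphism
\[
\Phi_\bbD\colon\hA_\bbA\to K(\Cgz)
\]
which sends $q^{1/2}$ to $1$ and is induced on $\hA_\bbA[m]$ by
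$\rd^m\circ\mathcal F_\bbD$. It satisfies $\Phi_\bbD(f_{\jm,0})=[L_\jm]$ and
$\Phi_\bbD(F^{\ww}_k)=[S^{\bbD,\ww}_k]$. Comparing values on the $F^{\ww}_k$,
we get from Theorem~\ref{thm:Kt}~(i) that
$\ev\circ\Psi_\calQ=\Phi_{\bbD_\calQ}$.

In \cite{KKOP25}, the $k$-th affine cuspidal module is defined as the simple
module with class $\Phi_\bbD(F^{\ii}_k)$, and $\Cb$ is the subcategory that
these modules generate. The next proposition identifies them with ours. Its
first step repeats an argument of that paper.

\begin{proposition}\label{prop:Phi}
We have $\Phi_\bbD(F^{\ii}_k)=[C_k]$, and $\Phi_\bbD$ induces an isomorphism
\[
\hA_\bbA(\ttb)/(q^{1/2}-1)\hA_\bbA(\ttb)\simeq K(\cat[1,r]).
\]
In particular, $\Cb=\cat[1,r]$ does not depend on the word chosen for $\ttb$.
\end{proposition}

\begin{proof}
Given $\im$, choose $\ww$ with $\jm_1=\im$. By \eqref{eq:shift}, the maps
$\Phi_\bbD\circ\TT_\im$ and $\Phi_{\Refl_\im\bbD}$ agree on the generators
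$F^{\ww'}_k$, so they are equal. Hence
$\Phi_\bbD(F^{\ii}_k)=\Phi_{\bbD_{k-1}}(f_{\im_k,0})=[C_k]$. By
Theorem~\ref{thm:bos}~(ii) and Proposition~\ref{prop:PBW}~(ii), $\Phi_\bbD$
sends a basis of $\hA_\bbA(\ttb)$ bijectively to a basis of $K(\cat[1,r])$.
Finally, a subcategory is determined by its Grothendieck ring inside
$K(\Cgz)$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\g$ be untwisted and $\bbD=\bbD_\calQ$.
\bnum
\item If $x\in\tG$ and $\Phi_\bbD(x)=[S]$ with $S$ simple, then
$\Psi_\calQ(x)=[S]_t$. In particular $\Psi_\calQ(F^{\ii}_k)=[C_k]_t$.
\item The algebra $\Psi_\calQ(\hA_\bbA(\ttb))$ is the span
$\mathcal K_t(\Cb)$ of the $[S]_t$ with $S\in\Irr\Cb$.
\ee
\end{lemma}

\begin{proof}
(i) We have $\Psi_\calQ(x)=[S']_t$ for a simple $S'$, and $\ev[S']_t=[S]$. So
$S'\simeq S$ by \eqref{eq:tri}.

(ii) By Theorem~\ref{thm:bos}~(ii), this algebra is spanned by the $[S]_t$ for
$S$ in some set $\mathcal S$ of simple modules. By
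Proposition~\ref{prop:Phi}, the elements $\ev[S]_t$ $(S\in\mathcal S)$ span
$K(\Cb)$. Hence $\mathcal S\subset\Irr\Cb$ by \eqref{eq:tri}. Conversely, let
$S\in\Irr\Cb$ and write $[S]=\sum_{S'\in\mathcal S}c_{S'}\ev[S']_t$. If $S'$
is maximal among the modules with $c_{S'}\ne0$, then $[S']$ occurs on the
right-hand side. So $S\simeq S'\in\mathcal S$.
\end{proof}

\subsection{Quantum cluster algebra structure on $\hA(\ttb)$}
Let $\frakC$ be a chain and let $\La(\frakC)$ be the matrix with entries
$\La_{ij}=\La(M_i,M_j)$. It equals $G-G^\tr$ with $G=P^\tr A^{-1}P$, so it
does not depend on $\g$ or $\bbD$. By \eqref{eq:Gb}, we have
$\La(\frakC)\tB(\frakC)=-2\iota$. Thus the two matrices form a compatible pair
in the sense of \cite{BZ05}. Let $\mathscr A_t(\frakC)$ be the associated
quantum cluster algebra over $\Z[t^{\pm1/2}]$, frozen variables not being
inverted.

Recall that the variables of a quantum seed satisfy
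$X_iX_j=t^{\La_{ij}}X_jX_i$, and that $X^\bfa$ denotes the bar-invariant
normalization of $\prod_jX_j^{a_j}$. In the notation of
Section~\ref{sec:seeds}, mutation replaces $X_k$ by
$X^{\bfu-e_k}+X^{\bfv-e_k}$, and the matrix $\La$ by $E^\tr\La E$. A sequence
of mutations and an exponent vector determine both a quantum cluster monomial
and, by Theorem~\ref{thm:main}, a real simple module of $\Cb$. We say that
these \emph{correspond}.

\begin{theorem}\label{thm:quantum}
There is a unique ring isomorphism
$f\colon\mathscr A_t(\frakC)\to\hA_\bbA(\ttb)$ such that
$f(t^{1/2})=q^{-1/2}$ and every quantum cluster monomial $x$ satisfies the
following.
\bnum
\item $f(x)$ belongs to $\tG$.
\item For every $U_q'(\g)$ and every strong duality datum $\bbD$ of type
$\sfg$, we have $\Phi_\bbD(f(x))=[M]$, where $M\in\Cb$ corresponds to $x$.
\ee
If $\g$ is untwisted and $\bbD=\bbD_\calQ$, then $\Psi_\calQ\circ f$ is an
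isomorphism onto $\mathcal K_t(\Cb)$ which sends $x$ to $[M]_t$, and
$\ev[M]_t=[M]$. Thus $\Cb$ is a monoidal categorification of the quantum
cluster algebra $\mathcal K_t(\Cb)$.
\end{theorem}

\begin{proof}
\step1 We first take $\g=\sfg^{(1)}$ and $\bbD=\bbD_*:=\bbD_\calQ$. We work in
the skew field of fractions of the quantum torus containing $\Kt$. Let $\sfM$
be any family obtained from $\sfM(\frakC)$ by mutations, and set
$X_j=[M_j]_t$. By Theorem~\ref{thm:Kt}~(ii), we have
$X_iX_j=t^{\La(M_i,M_j)}X_jX_i$ and $X^\bfa=[\sfM^\bfa]_t$ for
$\bfa\in\Z_{\ge0}^\sfJ$. These elements are linearly independent, so the
$X_j^{\pm1}$ generate a quantum torus.

Let $k\in\Jex$. The product $[M_k]_t[M_k']_t$ has non-negative coefficients
and specializes to $[\sfM^\bfu]+[\sfM^\bfv]$. Hence
\[
[M_k']_t=t^cX^{\bfu-e_k}+t^dX^{\bfv-e_k}\qquad\text{for some }c,d\in\tfrac12\Z .
\]
The left-hand side is bar-invariant, and $\bfu\ne\bfv$ by \eqref{eq:Gb}. So
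$c=d=0$, and $[M_k']_t$ is the quantum mutation of $X_k$. By induction,
$\mathscr A_t(\frakC)$ is identified with a subalgebra of $\Kt$, each quantum
cluster monomial being the $(q,t)$-character of the corresponding module.

\step2 By Lemma~\ref{lem:lift}~(ii), this subalgebra lies in
$\Psi_\calQ(\hA_\bbA(\ttb))$. By Theorem~\ref{thm:main}~(ii), it contains the
elements $[C_k]_t=\Psi_\calQ(F^{\ii}_k)$, which generate
$\Psi_\calQ(\hA_\bbA(\ttb))$. So the two algebras are equal. The restriction
$f$ of $\Psi_\calQ^{-1}$ satisfies (i), and satisfies (ii) for $\bbD_*$.

\step3 Now let $\g$ and $\bbD$ be arbitrary. The exchange matrix does not
depend on them. So Theorem~\ref{thm:main}~(iii) gives a ring isomorphism
\[
\theta\colon K\bigl(\cat^{\bbD_*}_{\sfg^{(1)}}(\ttb)\bigr)\to K(\Cb)
\]
which matches corresponding cluster monomials. By
Theorem~\ref{thm:main}~(ii), it matches the classes of the $k$-th affine
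cuspidal modules. By Proposition~\ref{prop:Phi}, the maps
$\theta\circ\Phi_{\bbD_*}$ and $\Phi_\bbD$ then agree on the generators
$F^{\ii}_k$ of $\hA_\bbA(\ttb)$. This proves (ii) for $\bbD$.

\step4 Since $\Phi_{\bbD_*}$ is injective on $\tG$, conditions (i) and (ii)
determine $f$ on all quantum cluster variables. Hence $f$ is unique. The last
assertions follow from (i), (ii), Lemma~\ref{lem:lift} and
$\ev\circ\Psi_\calQ=\Phi_{\bbD_\calQ}$.
\end{proof}

\end{document}
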